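\documentclass[10pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,bm,stmaryrd}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\nor}[1]{\left\|#1\right\|}
\newcommand{\ip}[1]{\left\langle#1\right\rangle}
\newcommand{\jump}[1]{\llbracket#1\rrbracket}
\newcommand{\avg}[1]{\{\!\{#1\}\!\}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tin}{t_{\rm in}}

\title{Entropy stable discontinuous Galerkin methods need not converge on non-affine meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

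\begin{abstract}
We prove that the entropy stable discontinuous Galerkin spectral element method of any degree $N\ge2$ can fail to converge for the two-dimensional Burgers equation. The initial data may be smooth, the exact solution develops a single weak planar shock, and the mesh vertices lie within an arbitrarily small fraction of a cell of a uniform Cartesian grid. The scheme is conservative and satisfies a discrete geometric conservation law and a cell entropy inequality, and we show that its solutions stay uniformly bounded. Nevertheless, no subsequence converges strongly, and no weak limit is a weak solution. The cause is an instability, driven by the entropy conservative volume flux, which splits the shock into fingers of grid-scale width and mesh-independent length.
\end{abstract}

\maketitle

\section{Introduction}

Entropy stable discontinuous Galerkin (DG) methods combine high order accuracy with a nonlinear stability estimate which survives inexact quadrature. They are built from summation-by-parts operators and the entropy conservative fluxes of Tadmor \cite{tadmor}. The construction was first carried out for finite differences and for the DG spectral element method (DG-SEM) \cite{fisher,gassner,carpenter}, and later for simplices and general quadratures \cite{chenshu,chan}. Chan and Wilcox \cite{chanwilcox} extended the general formulation to curvilinear meshes which satisfy a discrete geometric conservation law (GCL). These schemes often run through shocks without limiters or artificial viscosity, which raises the question of whether they then converge to the correct solution.

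For smooth solutions, error estimates have recently been obtained in \cite{worku,ranocha,chenliushu}. With shocks, the known results either give a weaker conclusion or require a modified scheme. For the Euler equations, DG-SEM solutions which obey uniform bounds converge along subsequences to dissipative weak solutions, which may carry defects \cite{lukacova}; see \cite{fkmt} for measure-valued limits and for numerical evidence of non-convergence for systems. For scalar equations, convergence to the entropy solution is known for monotone schemes on general meshes \cite{ccl}, and for DG methods with added shock capturing or damping terms \cite{jjs,hiltebrand,weishu}.

Burgers' equation is the case in which one would most expect the unmodified scheme to converge. For nonconvex fluxes, a single entropy inequality admits nonclassical shocks \cite{lefloch}. For Burgers' equation it selects the Kruzhkov solution \cite{panov,dow}, which is the reason that the cell entropy inequality of Jiang and Shu \cite{jiangshu} is regarded as a route to convergence. What has been missing is a uniform bound and compactness.

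In this work, we show that compactness can fail in two dimensions, even when a uniform bound holds. For every degree $N\ge2$, we construct nearly Cartesian quadrilateral meshes and smooth initial data for which the entropy stable DG-SEM solutions of Burgers' equation remain bounded, but stay a fixed $L^1$ distance away from any given function as $h\to0$. None of their weak limits solves the equation. The interface flux may be the Godunov flux or either of two standard local Lax--Friedrichs fluxes. The precise statement is Theorem~\ref{thm:main}. To our knowledge, this is the first proof that a standard entropy stable DG method fails to converge for a convex scalar conservation law.

The instability comes from the difference between the entropy conservative and central fluxes. Gassner, Sv\"ard, and Hindenlang \cite{gsh} observed that this difference can be anti-dissipative and can amplify perturbations of smooth flows. That effect does not prevent convergence, and is argued in \cite{bercik} to be of little practical importance. We find that, at a shock, the same term can multiply the displacement of the front by a fixed factor each time the front crosses one undulation of the mesh lines. After $O(\log(1/h))$ undulations, a displacement of size $h$ has become macroscopic. The outcome resembles the carbuncles seen in computations of the Euler equations \cite{quirk,elling}, although the exact shock is stable here.

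Section~\ref{sec:scheme} introduces the meshes and rewrites the scheme as a system of weakly coupled one-dimensional layers. Section~\ref{sec:front} derives an ordinary differential equation for the shock positions in these layers and proves that it is unstable. Section~\ref{sec:layer} establishes estimates for a single layer, and Section~\ref{sec:track} uses them to show that the scheme follows the differential equation. Section~\ref{sec:main} contains the non-convergence theorem.

\section{Burgers' equation and its discretization}
\label{sec:scheme}

We consider the two-dimensional Burgers equation, with the $x$ axis along the direction of the flux,
\begin{equation}
u_t+f(u)_x=0,\qquad f(u)=u^2/2,\qquad (x,y)\in\Omega=\R\times(-1,0).
\label{eq:burgers}
\end{equation}
The flux is tangent to $\partial\Omega$, so no boundary condition is needed. The initial data are
\begin{equation}
u(0,x,y)=1+\delta\,\Theta(x+1-Ky),
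\label{eq:data}
\end{equation}
where $\Theta$ is any odd nonincreasing function with $\Theta(s)=-1$ for $s>s_*$. It may be smooth or a step. For $t\ge s_*/\delta$, the entropy solution is the planar shock $1-\delta\sgn(x-t+1-Ky)$.

\subsection{Reference element matrices and numerical fluxes}

Let $N\ge2$. Let $0=\xi_0<\dots<\xi_N=1$ and $w_0,\dots,w_N$ be the Gauss--Legendre--Lobatto (GLL) nodes and weights, and let $D$ be the nodal differentiation matrix. With $Q_{ab}=w_aD_{ab}$, we have
\[
Q+Q^T={\rm diag}(B_0,\dots,B_N)={\rm diag}(-1,0,\dots,0,1),\qquad S:=Q-Q^T .
\]
We write $\avg{k}_{ab}=(k_a+k_b)/2$. The entropy conservative flux for the square entropy is
\begin{equation}
f_S(u_L,u_R)=\frac{u_L^2+u_Lu_R+u_R^2}{6}=\frac{f(u_L)+f(u_R)}2-\frac{(u_R-u_L)^2}{12}.
\label{eq:fS}
\end{equation}
The interface flux $f^*(u_L,u_R)$ is the Godunov flux, or the central flux or $f_S$ with the local Lax--Friedrichs penalty $-\frac12\max(|u_L|,|u_R|)(u_R-u_L)$. For positive states,
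\begin{equation}
f^*(u_L,u_R)=f(u_L)-\kappa_1 d|d|-\kappa_2d^2,\qquad d=u_R-u_L,
\label{eq:fstar}
\end{equation}
where $(\kappa_1,\kappa_2)$ is $(0,0)$, $(\frac14,0)$, or $(\frac14,\frac1{12})$, respectively. The flux through a face with normal $\bm n$ is $n_1f^*$, where $u_L$ is the state on the side of smaller $x$. Thus, the penalty is proportional to the wave speed normal to the face.

\subsection{Meshes}

Fix $\theta\in(0,\frac14]$ and an integer $P\ge3$. Let $Y_0,\dots,Y_P$ be smooth $1$-periodic functions of a parameter $\tau$, with $Y_0\equiv0$, $Y_P\equiv P$, and $Y_r=r$ near $\tau=0$. One period consists of the following motions, performed one at a time.
\begin{enumerate}
\item For $r=1,\dots,P-1$ in turn, $Y_r$ moves from $r$ to $r+\theta$ and back.
\item The point $(Y_{P-2},Y_{P-1})$ goes once around the square $[P-2,P-2+\theta]\times[P-1,P-1+\theta]$.
\end{enumerate}
For $h$ such that $1/(Ph)$ is an integer, the mesh consists of straight-sided quadrilaterals with vertices
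\begin{equation}
\big(ih,\ h\,(mP+Y_r(\tau(i)))\big),\qquad i,m\in\mathbb Z,\qquad \tau(x)=\gamma\log\big(1+x_+\sqrt h\big).
\label{eq:mesh}
\end{equation}
The integer $P$, the orientation of the square, and $\gamma>0$ are fixed in Section~\ref{sec:front}. The mesh is Cartesian for $x\le0$. Each vertex is within $\theta h$ of its Cartesian position, and all angles are $\pi/2+O(\sqrt h)$.

Every $P$th mesh line is horizontal and carries no flux. The scheme therefore splits into independent \emph{blocks} of $P$ rows. Until Section~\ref{sec:main}, we consider one block and measure $x,y,t$ in units of $h$. The columns are then the intervals $I_i=(i,i+1)$, and the slopes of the mesh lines are $O(\nu(x))$, where
\[
\nu(x)=\gamma/(x_++h^{-1/2}).
\]
Note that $\nu=d\tau/dx$ for $x>0$.

\subsection{An entropy stable DG formulation on non-affine meshes}

On a given element, let $u_{pa}$ be the value at the node with reference coordinates $(\xi_p,\xi_a)$. Let $H_p$ be the height of the element at $x=i+\xi_p$, and let $\beta_a$ be the slope of the line through the nodes with second index $a$. The entropy stable DG-SEM is
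\begin{equation}
\begin{split}
w_pw_aH_p\frac{du_{pa}}{dt}&+w_a\Big(\sum_qS_{pq}\avg{H}_{pq}f_S(u_{pa},u_{qa})+B_pH_pf^*\Big)\\
&-w_p\Big(\sum_bS_{ab}\avg{\beta}_{ab}f_S(u_{pa},u_{pb})+B_a\beta_af^*\Big)=0,
\end{split}
\label{eq:scheme}
\end{equation}
initialized by nodal interpolation. This is the formulation of \cite{chanwilcox} with GLL volume and surface quadrature, for which the weighted and weight-adjusted mass matrices coincide. The geometric terms are exact and satisfy the discrete GCL
\begin{equation}
\frac1{w_p}\Big(\sum_qS_{pq}\avg H_{pq}+B_pH_p\Big)=\frac{dH}{dx}=\frac1{w_a}\Big(\sum_bS_{ab}\avg\beta_{ab}+B_a\beta_a\Big).
\label{eq:gcl}
\end{equation}
The scheme is conservative, preserves constants, and satisfies a cell entropy inequality for $u^2/2$ \cite{carpenter,chanwilcox}. It is a locally Lipschitz differential equation with nearest neighbor coupling. Its solution exists as long as it stays bounded, and $u-1+\delta\sgn x$ decays at least like $e^{-|x|}$.

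A \emph{layer} $\alpha=(r,a)$ consists of the nodes in row $r$ with second index $a$. Let $z_\alpha(t,x)$ be the piecewise polynomial which interpolates $u-1$ on this layer. Set $F(z)=z+z^2/2$ and $F^*=f^*-\frac12$. Dividing (\ref{eq:scheme}) by $w_pw_aH_p$ shows that $z=z_\alpha$ solves the one-dimensional DG-SEM with a source,
\begin{equation}
\frac{dz_p}{dt}+(Dz)_p+\frac13\big(zDz+Dz^2\big)_p+\frac{B_p}{w_p}\big(F^*-F(z_p)\big)=g_p .
\label{eq:layer}
\end{equation}
The source $g=g_\alpha$ collects the terms containing $H_q-H_p$ or $\beta$, and vanishes for $x<0$. On $I_i$, it is a function of the nodal values in column $i$ of the block, with Lipschitz constant $O(\nu(i))$ on bounded sets. By (\ref{eq:gcl}) it vanishes on constants, so
\begin{equation}
|g_\alpha(t,x)|\le C\nu(x)\,\osc_{\text{column }i}u,\qquad x\in I_i .
\label{eq:gbound}
\end{equation}
If the values in the column do not depend on $p$, then (\ref{eq:gcl}) also gives
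\begin{equation}
w_aH_p\,g_{pa}=\sum_bS_{ab}\avg\beta_{ab}\big(f_S(u_a,u_b)-f(u_a)\big)+B_a\beta_a\big(f^*-f(u_a)\big).
\label{eq:gformula}
\end{equation}

\section{An instability of the shock positions}
\label{sec:front}

Suppose that each layer contains a sharp shock, $u_\alpha=1-\delta\sgn(x-t-X_\alpha)$. Conservation in (\ref{eq:layer}) gives $2\delta\,dX_\alpha/dt=\int g_\alpha\,dx$. Freezing the coefficients in (\ref{eq:gformula}) at $x=t$ and integrating with the help of (\ref{eq:fS}) and (\ref{eq:fstar}) yields the \emph{front equation}
\begin{equation}
\begin{split}
w_aHX_a'={}&\frac12\sum_bS_{ab}\avg{y'}_{ab}(X_b-X_a)+B_ay_a'(X_L-X_a)\\
&-\frac\delta6\sum_bS_{ab}\avg{y'}_{ab}|X_a-X_b|-2\delta B_ay_a'\big(\kappa_1\jump X+\kappa_2|\jump X|\big)
\end{split}
\label{eq:front}
\end{equation}
in each row $r$. Primes denote $d/d\tau$, $H=Y_r-Y_{r-1}$, and $y_a=Y_{r-1}+\xi_aH$. On the line $Y_r$, the value $X_L$ is taken from above if $Y_r'>0$ and from below otherwise, $X_R$ is the other value, and $\jump X=X_R-X_L$. In this section we study (\ref{eq:front}) by itself. Its relation to the scheme is proved in Section~\ref{sec:track}.

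The right hand side of (\ref{eq:front}) is Lipschitz, positively homogeneous, and unchanged if a constant is added to $X$. Let $\Phi_\delta$ be the map $X(0)\mapsto X(1)$. Define $\ip{X,\tilde X}_\tau=\sum_\alpha w_aHX_\alpha\tilde X_\alpha$, omitting the subscript when $\tau=0$. Let $\cP$ be the space of polynomials of degree at most $N-1$ on $[0,P]$. We identify $p\in\cP$ with the vector $p_\alpha=p(y_\alpha(\tau))$, so that $\ip{p,q}_\tau=\int_0^Ppq$ for $p,q\in\cP$. Finally, let $\pi(\xi)=\prod_a(\xi-\xi_a)$, and write $\pi_\xi$ for its derivative.

\subsection{The linear part}

\begin{lemma}
Let $\delta=0$. Each $p\in\cP$ solves (\ref{eq:front}), and $\ip{X,p}_\tau$ is constant for every solution $X$. The map $\Phi_0$ is the identity on $\cP$ and a strict contraction of $\cP^\perp$.
\label{lem:linear}
\end{lemma}
\begin{proof}
The antisymmetry of $S$ and the identity $\sum_bS_{ab}\avg{y'}_{ab}+B_ay_a'=w_aH'$ give
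\begin{equation}
\frac{d}{d\tau}\ip{X,X}_\tau=\sum_\alpha B_ay_a'\big(2X_aX_L-X_a^2\big)=-\sum_r|Y_r'|\,\jump X_r^2 .
\label{eq:frontenergy}
\end{equation}
If $X$ has no jumps on moving lines, (\ref{eq:front}) reads $HX'=\frac12(y'DX+D(y'X)-XDy')$. For $X$ of degree at most $N-1$, this is $HX'=y'DX$, which is solved by each $p\in\cP$. Polarizing (\ref{eq:frontenergy}) shows that $\ip{X,p}_\tau$ is constant.

It remains to show that a solution which never jumps across a moving line belongs to $\cP$. Consider the motion of a single line, and translate the adjacent rows to $[0,s]$ and $[s,2]$. In the lower row, regard $X$ as a polynomial in $\xi$ whose coefficient of $\xi^N$ is $c$. The interpolant of $\xi X$ is $\xi X-c\pi$, so
\[
s\,\partial_sX=\mathcal LX:=\xi X_\xi-\tfrac c2\pi_\xi .
\]
In particular, $c$ is proportional to $s^{(N-1)/2}$. Let $\chi(t)=\prod_{k<N}(t-k)$, so that $s^N\partial_s^NX=\chi(\mathcal L)X$. Since $\mathcal L\xi^k=k\xi^k$ for $k<N$, we have $\chi(\mathcal L)X=c\,\chi(\mathcal L)\xi^N$. Write $\pi_\xi=\sum_k\pi_k\xi^k$, where $\pi_N=N+1$. The triangular form of $\mathcal L$ shows that $\chi(\mathcal L)\xi^N$, evaluated at $\xi=1$, is the value at $t=(N-1)/2$ of the rational function
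\begin{equation}
\frac{\chi(t)}2\sum_{k=0}^N\frac{\pi_k}{k-t}.
\label{eq:mellin}
\end{equation}
For $t<0$, the sum equals $\int_0^1\pi_\xi\,\xi^{-t-1}d\xi$. It vanishes at $t=-1,\dots,-N$, because $\pi_\xi$ is a multiple of the Legendre polynomial. Hence (\ref{eq:mellin}) is a nonzero multiple of $(t-N)^{-1}\prod_{j=1}^N(t+j)$, and does not vanish at $(N-1)/2$.

Thus, $\partial_s^N$ of the trace from below is a nonzero constant times $c|_{s=1}\,s^{-(N+1)/2}$. By reflection, the same holds from above with $2-s$ in place of $s$. The two traces agree on an interval of values of $s$, so both leading coefficients vanish. Each of the two rows then carries a fixed polynomial in $y$ of degree at most $N-1$. These polynomials agree on an interval and so coincide, and $X$ is unchanged when the line has returned. Applying this to $r=1,\dots,P-1$ gives $X\in\cP$.
\end{proof}

\subsection{The effect of the entropy conservative flux}

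Define a symmetric operator $\bm B$ on $\cP$ by
\begin{equation}
\ip{\bm Bp,q}=-\frac1{12}\oint\sum_r\sum_{a,b}S_{ab}\sgn(a-b)\,(p_a-p_b)(q_a-q_b)\avg{y'}_{ab}\,d\tau,
\label{eq:B}
\end{equation}
where the integral is taken over the motion around the square. Only the top three rows contribute.

\begin{lemma}
The orientation of the square, $P$, and a number $R_0$ can be chosen such that:
\begin{enumerate}
\item $\bm B$ has a simple eigenvalue $\lambda_1>0$ with unit eigenvector $\bm e\perp1$, and its other eigenvalues have modulus at most $\lambda_1/4$;
\item if $W\in\cP$, $W\perp\bm e$, and $\nor W\le R_0$, then $\bm e+W$ is strictly increasing on $[P-3,P]$;
\item $p_0=y-P/2$ is a positive multiple of $\bm e+W_0$, where $W_0\perp\bm e$ and $\nor{W_0}<R_0$.
\end{enumerate}
\label{lem:loop}
\end{lemma}
\begin{proof}
We have $\avg{y'}_{ab}d\tau=dY_{r-1}+\avg\xi_{ab}dH$, and $H^2dH$ is exact. Therefore,
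\[
\ip{\bm By,y}=-\frac{c_N}{12}\sum_r\oint (Y_r-Y_{r-1})^2dY_{r-1},\qquad c_N=\sum_{a,b}S_{ab}(\xi_a-\xi_b)|\xi_a-\xi_b| .
\]
The integral vanishes unless $r=P-1$, in which case it is nonzero by Green's theorem. Let $l_a=1/\pi_\xi(\xi_a)$, so that $\sum_al_a=0$. The GLL weights are $w_a=Cl_a^2$ with $C>0$, and $D_{ab}=l_b/(l_a(\xi_a-\xi_b))$ for $a\ne b$. It follows that
\[
c_N=2C\sum_{a,b}l_al_b|\xi_a-\xi_b|=-4C\int_0^1\Big(\sum_{\xi_a<s}l_a\Big)^2ds\ne0 .
\]
Choose the orientation such that $b_0=\ip{\bm By,y}$ is positive. This number does not depend on $P$.

Rescale $[0,P]$ to $[0,1]$, and let $\hat e\in\cP$ represent the functional $p\mapsto p_y(1)$ in $L^2(0,1)$. Taylor expansion in (\ref{eq:B}) shows that $P^3\bm B\to b_0\,\hat e\otimes\hat e$ as $P\to\infty$. Together with $\bm B1=0$, this proves (1) for large $P$, with the direction of $\bm e$ tending to that of $\hat e$. The inner product of $y-\frac12$ with $\hat e$ is positive, which gives (3) with $R_0$ independent of $P$. Finally, after rescaling and normalization in $L^2(0,1)$, the polynomials in (2) have derivative at $1$ bounded below and uniformly bounded second derivatives. This gives (2) for large $P$.
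\end{proof}

We can now prove that the front grows at a definite exponential rate. The rate has to be known exactly, because the mesh will be matched to it.

\begin{theorem}
For each sufficiently small $\delta>0$, there exist $\mu>1$, $\varepsilon_*>0$, and $C_*\ge P$ with the following property. Suppose that $X$ solves (\ref{eq:front}) on $[0,\tau_1]$ with a residual $\bm r$ added to $X'$, and that
\[
\nor{X(0)-p_0}+\int_0^{\tau_1}\mu^{-\tau}\nor{\bm r}d\tau\le\varepsilon_* .
\]
Then $\max_\alpha|X_\alpha|\le C_*\mu^\tau$ and $\osc_\alpha X_\alpha\ge\mu^\tau/C_*$ on $[0,\tau_1]$.
\label{thm:growth}
\end{theorem}
\begin{proof}
Let $\Pi$ be the orthogonal projection onto $\cP$, let $\Pi^\perp=I-\Pi$, and define
\[
\cK=\big\{W\perp\bm e:\ \nor{\Pi W}\le R_0,\ \nor{\Pi^\perp W}\le\sqrt\delta\big\}.
\]
Let $X\in\bm e+\cK$, and let $\tilde X\in\bm e+\cK$ or $\tilde X=0$. We claim that, uniformly as $\delta\to0$,
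\begin{equation}
\Phi_\delta(X)-\Phi_\delta(\tilde X)=\bm T(X-\tilde X),\qquad \bm T=\Phi_0+O(\delta),\qquad \Pi\bm T|_\cP=I+\delta\bm B+o(\delta)
\label{eq:T}
\end{equation}
for some matrix $\bm T$. If $\tilde X\neq0$, we may assume $\|X-\tilde X\|\le\delta$, by subdividing the segment and averaging the matrices. The difference $Z$ of the two solutions satisfies a linear equation, in which $|X_a-X_b|$ is replaced by $\sigma_{ab}(Z_a-Z_b)$ with $\sigma_{ab}=-\sigma_{ba}\in[-1,1]$, and similarly for $|\jump X|$. Let $\bm T$ be its period map. Clearly $\bm T=\Phi_0+O(\delta)$. The interface terms cancel against continuous functions, so Lemma~\ref{lem:linear} gives, for any solution $Z$ of this linear equation and $q\in\cP$,
\begin{equation}
\frac d{d\tau}\ip{Z,q}_\tau=-\frac\delta{12}\sum_r\sum_{a,b}S_{ab}\sigma_{ab}(Z_a-Z_b)(q_a-q_b)\avg{y'}_{ab}.
\label{eq:moment}
\end{equation}
If $Z(0)\in\cP$, then $Z(\tau)$ equals this polynomial up to a relative error $O(\delta)$.

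Let $p=\Pi X$. The solution starting from $X$ is $p+O(\sqrt\delta)$, so we can take $\sigma_{ab}=\sgn(p_a-p_b)$ whenever $|p_a-p_b|>C\sqrt\delta$. When one side of a row moves, $p_a-p_b$ is a nonzero polynomial in $H$ for $a\ne b$, since $p$ is not constant. Hence the exceptional positions have measure $o(1)$, uniformly over the compact set of admissible $p$. Once $\sigma_{ab}$ is replaced by $\sgn(p_a-p_b)$, each back-and-forth motion contributes zero to the integral of (\ref{eq:moment}) at order $\delta$. By Lemma~\ref{lem:loop}(2), the square contributes $\delta\ip{\bm BZ(0),q}$. This proves (\ref{eq:T}).

Write $\Phi_\delta(\bm e+W)=a(W)(\bm e+\Psi(W))$ with $\Psi(W)\perp\bm e$. Let $q_0<1$ be the norm of $\Phi_0$ on $\cP^\perp$. Taking $\tilde X=0$ in (\ref{eq:T}) gives
\[
a(W)=1+\delta\lambda_1+o(\delta),\qquad \nor{\Pi\Psi(W)}\le(1-\delta\lambda_1/2)R_0,\qquad \nor{\Pi^\perp\Psi(W)}\le q_0\sqrt\delta+C\delta .
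\]
Thus $\Psi$ maps $\cK$ into its relative interior. For $Z=W-\tilde W$, the difference $\hat Z=\Psi(W)-\Psi(\tilde W)$ equals $\big(\bm TZ-\ip{\bm TZ,\bm e}(\bm e+\Psi(\tilde W))\big)/a(W)$. Since $|\ip{\bm TZ,\bm e}|\le o(\delta)\nor{\Pi Z}+C\delta\|\Pi^\perp Z\|$, we obtain
\[
\|\Pi\hat Z\|\le(1-\delta\lambda_1/2)\nor{\Pi Z}+C\delta\|\Pi^\perp Z\|,\qquad \|\Pi^\perp\hat Z\|\le q_0\|\Pi^\perp Z\|+C\delta\nor Z .
\]
For small $\delta$, $\Psi$ is therefore a contraction in the norm $\nor{\Pi Z}+\sqrt\delta\,\|\Pi^\perp Z\|$. Fix such a $\delta$, let $W_*$ be the fixed point, and set $\mu=a(W_*)>1$.

For the perturbed equation, $X(n+1)=\Phi_\delta(X(n))+\mu^n\bm r_n$ with $\sum\nor{\bm r_n}\le C\varepsilon_*$. Write $X(n)=a_n(\bm e+W_n)$. As long as $a_n\ge c_1\mu^n$ and $W_n\in\cK$,
\[
W_{n+1}=\Psi(W_n)+O(\nor{\bm r_n}/c_1),\qquad a_{n+1}/a_n=\mu+O\big(\nor{W_n-W_*}+\nor{\bm r_n}/c_1\big).
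\]
If $\varepsilon_*/c_1$ is small, then $W_{n+1}\in\cK$ and $\sum\nor{W_n-W_*}\le C$. Hence $|\log(a_n\mu^{-n})|\le C$, with $C$ independent of $c_1$. Choosing $c_1$ and then $\varepsilon_*$ small closes the induction, which starts by Lemma~\ref{lem:loop}(3). Since $\bm e\perp1$, the conclusion follows at integer times. It follows at other times because the flow over one period is bi-Lipschitz, also modulo constants.
\end{proof}

We now complete the definition of the mesh by setting $\gamma=2/\log\mu$, so that $\mu^{\tau(x)}=(1+x_+\sqrt h)^2$.

\section{Estimates for a single layer}
\label{sec:layer}

To justify (\ref{eq:front}), we must show that each layer keeps a sharp shock for times of order $1/h$, without a maximum principle. We use relative entropy estimates whose weight depends on the primitive of the solution. This produces the quartic term of compensated compactness \cite{tartar}. The idea of testing the entropy inequality with a function of the primitive is due to De Lellis, Otto, and Westdickenberg \cite{dow}; see also \cite{lamy}. Our exponential weight is modeled on the Hopf--Cole transformation \cite{hopf}.

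In this section, $z$ is any solution of (\ref{eq:layer}) with $|z|\le M\le\frac14$ and $|g|\le1$. Constants depend only on $N$ and $f^*$, and primes denote $d/dt$. Let $d_i$ be the jump of $z$ at $x=i$, and set
\[
\rho_i=|d_i|+|d_{i+1}|+(\osc_{I_i}z)^2 .
\]
The difference between $zz_x$ and the interpolant of $\frac13(zDz+Dz^2)$ is a quadratic form which is unchanged if a constant is added to $z$. Therefore,
\begin{equation}
z_t+F(z)_x=g+O(\rho_i)\quad\text{on }I_i,
\label{eq:pointwise}
\end{equation}
where the error is a polynomial of bounded degree. Let $\varphi$ be a primitive, $\varphi_x=z$. By conservation, $G=\varphi_t(t,i)+F_i^*+\int_i^xg$ does not depend on $i$, and (\ref{eq:pointwise}) gives $\varphi_t=G-F(z)+O(\rho_i)$.

We compare $z$ with a function $\bar z=\zeta_x$ which satisfies $|\bar z|\le1$ and $|\bar z_t|+|\bar z_x|\le10$. We assume that, outside a union of cells $\cB(t)$, it solves $\bar z_t+F(\bar z)_x=0$ and is affine in $x$ on each component, with $|\bar z_x|\le\sigma$. Define
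\[
v=z-\bar z,\qquad \psi=\zeta-\varphi,\qquad \Gamma=\zeta_t+F(\bar z)-G,\qquad q=(1+\bar z)\frac{v^2}2+\frac{v^3}3 .
\]
Then
\begin{equation}
\psi_x=-v,\qquad \psi_t=(1+\bar z)v+v^2/2+\Gamma+O(\rho_i).
\label{eq:psi}
\end{equation}
Let $V_i$ and $g_i$ be the maxima of $|v|$ and $|g|$ on $I_i$, and let $k_i=|\partial_x^Nz|$ on $I_i$. The quadrature error $\Delta_i=\sum_pw_pz_p^2-\int_{I_i}z^2$ is a fixed positive multiple of $k_i^2$. For a weight $\omega>0$, we write $\omega_i=\omega(t,i)$ and $\nor v_\omega^2=\int\omega v^2$. In every application below, the sums and integrals converge exponentially.

\subsection{Weighted entropy inequalities}

\begin{lemma}
Suppose that $|\omega_x|\le a_i\omega$ on $I_i$, with $a_i\le1$. Then $\cE_0=\frac12\nor v_\omega^2+\frac12\sum\omega_i\Delta_i$ satisfies
\[
\cE_0'+\frac14\sum\omega_id_i^2\le\int\Big(\omega_t\frac{v^2}2+\omega_xq\Big)+\frac12\sum\omega_i'\Delta_i+C\sum\omega_i\big(a_iV_i\rho_i+V_ig_i+\sigma V_i^2+\sigma^3\big)+C\int_\cB\omega,
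\]
provided that $M$ is small.
\label{lem:balance}
\end{lemma}
\begin{proof}
Let $R=z_t+F(z)_x$. On a cell outside $\cB$, we have $(v^2/2)_t+q_x+\bar z_xv^2/2=vR$. Test (\ref{eq:layer}) with $z$, using summation by parts. Test it also with $\bar z$, using conservation and the exactness of the quadrature for degree $N+1$. Subtracting gives
\[
\int_{I_i}vR+\frac12\Delta_i'=-\Big[v\big(F^*-F(z)\big)\Big]_i^{i+1}+\sum_pw_pv_pg_p+O\big(\sigma(\osc_{I_i}z)^2\big).
\]
Multiply the pointwise identity by $\omega$, integrate by parts, and sum over cells. Freezing $\omega$ in $\int\omega vR$ and in the boundary terms costs $C\omega_ia_iV_i(\rho_i+g_i)$. The term left at $x=i$ is $\omega_i$ times the jump of $q+v(F^*-F(z))$. By (\ref{eq:fstar}), this jump is
\[
d_iF_i^*-\int_{z(i^-)}^{z(i^+)}F=-\tfrac12d_i^2\,(1+O(M)).
\]
The remaining terms from cells in or next to $\cB$ are $O(\int_\cB\omega)$.
\end{proof}

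We now take
\[
\omega=\exp(\psi/\ell+\Lambda),\qquad |\Lambda_t|+|\Lambda_x|\le\lambda\le1/\ell ,
\]
where $\ell$ is a constant. Let $\Gamma_*$ be the supremum of $|\Gamma|$ outside $\cB$, and let $b=\int_\cB(1+|\Gamma|)\omega$.

\begin{lemma}
For each $A\ge1$, there exist $M_0$ and $\ell_0$ such that the following holds for $M\le M_0$ and $\ell\ge\ell_0$. Let $\epsilon_0>0$, and suppose either that $\lambda=0$, or that $1/\ell$ and $\lambda\ell$ are small in terms of $\epsilon_0$. Then there is a functional $\cE$ with $\frac14\nor v_\omega^2-Cb\le\cE\le C_1\nor v_\omega^2+Cb$ and
\begin{equation}
\begin{split}
\cE'+\frac1{20\ell}\int\omega v^4+\frac A\ell\sum\omega_i\rho_i^2\le{}&\frac12\int\omega\big(\Lambda_t+(1+\bar z)\Lambda_x+\epsilon_0\lambda\big)v^2\\
&+C\Big(\big(\sigma+\Gamma_*/\ell\big)\nor v_\omega^2+\int\sigma^3\omega+\nor v_\omega\nor g_\omega+\nor g_\omega^2+b\Big).
\end{split}
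\label{eq:master}
\end{equation}
The constant $C$ may depend on $A$, but $C_1$ does not.
\label{lem:master}
\end{lemma}
\begin{proof}
Since $|\omega_x|\le3\omega/\ell$, cells within a bounded distance of $\cB$ contribute $O(b)$. We omit these terms. Let $d_i^{(k)}$ be the jump of $\partial_x^kz$ at $x=i$, and set $\cD_i=\sum_{k=0}^N(d_i^{(k)})^2\le CM^2$.

\emph{Step 1: interpolation.} For each $\epsilon>0$ and $\ell$ large in terms of $\epsilon$,
\begin{align}
\sum\omega_i(\osc_{I_i}v)^p&\le\epsilon\sum\omega_iV_i^p+C_\epsilon\sum\omega_i\cD_i^{p/2},\qquad p=2,4,\label{eq:interp1}\\
\sum\omega_iV_ik_i^2&\le\epsilon\sum\omega_iV_i^4+C_\epsilon\sum\omega_i\big(\cD_i+\lambda V_i^2\big).\label{eq:interp2}
\end{align}
To prove (\ref{eq:interp1}), extend the polynomial $v|_{I_i}$ to the cells within distance $R\le\ell$. There it differs from $v$ by at most $C_R\sum_{|j-i|\le R+1}\sqrt{\cD_j}$, and its derivative is at most $C/R$ times the mean of its absolute value. The weight is comparable to $\omega_i$ on these cells. Summing over $i$ with $R$ large gives (\ref{eq:interp1}).

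For (\ref{eq:interp2}), let $m_i=\partial_x^{N-1}v(i^+)$ and $n_i=m_{i+1}-m_i$. Then
\[
|m_i|\le CV_i,\qquad k_i\le|n_i|+\sqrt{\cD_{i+1}},\qquad |n_i-n_{i-1}|^2\le C(\cD_i+\cD_{i+1}).
\]
Summation by parts, with $|\omega_x|\le(|v|/\ell+\lambda)\omega$, gives
\[
\sum\omega_i|n_i|^{8/3}\le C\sum\omega_iV_i\Big((|n_i|+|n_{i-1}|)^{2/3}|n_i-n_{i-1}|+(V_{i-1}/\ell+\lambda)|n_{i-1}|^{5/3}\Big).
\]
By Young's inequality and $V_i\le2$, the left hand side is at most $\sum\omega_i\big((\epsilon'+C/\ell)V_i^4+C_{\epsilon'}\cD_i+C\lambda V_i^2\big)$ for any $\epsilon'>0$. Now use $V_ik_i^2\le\frac\epsilon2V_i^4+C_\epsilon k_i^{8/3}$.

\emph{Step 2: the quartic term.} Insert (\ref{eq:psi}) into Lemma~\ref{lem:balance}, with $a_i=V_i/\ell+\lambda$. The main contribution is $\omega/\ell$ times
\[
\Big((1+\bar z)v+\frac{v^2}2\Big)\frac{v^2}2-vq=-\frac{v^4}{12}.
\]
The terms which do not appear on the right hand side of (\ref{eq:master}) are bounded by
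\[
C\sum\omega_i\Big(\ell^{-1}\big(V_i^2\rho_i+V_ik_i^2\big)+\lambda\big(V_i^3+V_i\rho_i+k_i^2\big)\Big).
\]
We apply (\ref{eq:interp2}) to $V_ik_i^2$. To $\lambda k_i^2\le C\lambda(\osc_{I_i}v)^2$ we apply (\ref{eq:interp1}), with $\epsilon$ small in terms of $\epsilon_0$. The other terms are at most $\ell^{-1}(\epsilon V_i^4+C_\epsilon\rho_i^2)+C_\epsilon\lambda^2\ell V_i^2$. Writing RHS for an expression of the form on the right of (\ref{eq:master}), we obtain
\begin{equation}
\cE_0'+\frac14\sum\omega_id_i^2+\frac1{16\ell}\int\omega v^4\le\frac C\ell\sum\omega_i\big(\cD_i+\rho_i^2\big)+{\rm RHS}.
\label{eq:step2}
\end{equation}

\emph{Step 3: jumps of derivatives.} The scheme dissipates only $d_i$. We recover $\cD_i$ by adding cross terms, as in the theory of hypocoercivity \cite{villani}. Differentiating (\ref{eq:pointwise}) in $x$ gives
\[
\big(d_i^{(k)}\big)'=-d_i^{(k+1)}+O\big(M\sqrt{\cD_i}+\rho_{i-1}+\rho_i+g_{i-1}+g_i\big),\qquad d_i^{(N+1)}=0 .
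\]
Let $\mathcal C_i=\sum_{k<N}4^{k^2}d_i^{(k)}d_i^{(k+1)}$. We have
\[
4^{k^2}|d^{(k)}d^{(k+2)}|\le\tfrac18\big(4^{(k-1)^2}(d^{(k)})^2+4^{(k+1)^2}(d^{(k+2)})^2\big).
\]
Hence, for small $M$,
\[
\mathcal C_i'\le-c\,\cD_i+C\big(\rho_{i-1}^2+\rho_i^2+g_{i-1}^2+g_i^2\big).
\]
Set $\cE=\cE_0+(C_0/\ell)\sum\omega_i\mathcal C_i$ with a large constant $C_0$. Since $|\mathcal C_i|\le C\cD_i\le C(V_{i-1}^2+V_i^2)$, the stated bounds on $\cE$ hold for large $\ell$. Using $|\omega_i'|\le C(1+\Gamma_*)\omega_i/\ell$, we find from (\ref{eq:step2}) that
\[
\cE'+\frac14\sum\omega_id_i^2+\frac1{16\ell}\int\omega v^4+\frac1\ell\sum\omega_i\cD_i\le\frac C\ell\sum\omega_i\rho_i^2+{\rm RHS}.
\]
Finally, (\ref{eq:interp1}) with $p=4$ gives
\[
\sum\omega_i\rho_i^2\le C\sum\omega_i\big(d_i^2+\epsilon V_i^4+C_\epsilon M^2\cD_i+\sigma^4\big).
\]
We absorb $(C+A)\ell^{-1}\sum\omega_i\rho_i^2$ by choosing first $\epsilon$, then $M_0$, and then $\ell_0$.
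\end{proof}

\subsection{An approximate Hopf--Lax formula}

In the next two lemmas, $\nu\ge0$ denotes a constant bound for the source.

\begin{lemma}
Let $M$ be small and $\ell\ge\ell_0$. Suppose that $|g|\le\nu$ on $[t_0-T,t_0]$ and $\nu(T+\ell^7)\le1$.
\begin{enumerate}
\item Given $x_0$, let $s=\ell^7+t_0-t$ and $x_c=x_0+t-t_0$. Let $\zeta=-(x-x_c)^2/(2s)$ for $|x-x_c|\le s$, and $\zeta=s/2-|x-x_c|$ otherwise. Let $\omega=e^{\psi/\ell}$, $Z=\int\omega$, and $J=\nor v_\omega^2/Z$. Then
\[
J(t_0)\le C\big(\ell^{-6}+\nu\ell^7+\ell/T\big).
\]
\item For each $x_*$, there is a constant $\bar c$ such that, for all $x$,
\[
\Big|\varphi(t_0,x)-\bar c-\min_{x'}\Big(\varphi(t_0-T,x')+\frac{(x-T-x')^2}{2T}\Big)\Big|\le C\big(\log(2+T)+\nu T(T+|x-x_*|)\big).
\]
\end{enumerate}
\label{lem:hopf}
\end{lemma}
\begin{proof}
Add a function of $t$ to $\varphi$ such that $G(t,x_c)=0$. We have $\zeta_t+F(\zeta_x)=0$, so $\Gamma=-G$. Let $\cB$ consist of the cells which meet $\{|x-x_c|\ge s\}$. Then $\sigma=1/s$ and $\Gamma_*\le\nu s$. Set
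\[
m=\ell/s+\nu s\le2,\qquad \cR=Z^{-1}\sum\omega_i\rho_i^2,\qquad \mathcal I=\cE/Z,
\]
and note that $\ell\nu\le m^2$. On $\cB$ we have $\omega\le Ce^{-|x-x_c|/(4\ell)}\omega(t,x_c)$, because $|\varphi_x|\le\frac14$. Since $s\ge\ell^7$ and $Z\ge c\,\omega(t,x_c)$, this gives $b/Z\le Cm^2/\ell$.

Integration by parts gives $\int\omega(1+\bar z)v=\ell\int\omega\bar z_x$. Hence, by (\ref{eq:psi}),
\begin{equation}
\big|\ell Z'/Z-J/2\big|\le C_2\big(m+\sqrt\cR\big),
\label{eq:Z}
\end{equation}
with $C_2$ independent of $A$. Lemma~\ref{lem:master} with $\Lambda=0$ and Jensen's inequality give $J/4-Cm^2\le\mathcal I\le C_1J+Cm^2$ and
\[
\ell\mathcal I'+J^2/20+A\cR\le C\big(mJ+\ell\nu\sqrt J+m^2\big)-\mathcal I\,\ell Z'/Z .
\]
Fix $A$ large in terms of $C_1C_2$. Then (\ref{eq:Z}) and Young's inequality yield
\begin{equation}
\ell\mathcal I'+J^2/40+\cR\le Cm^2 .
\label{eq:riccati}
\end{equation}
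Let $\tilde m=m+\ell/(\ell+t-t_0+T)$. It satisfies $\ell|\tilde m'|\le C\tilde m^2$, and $\tilde m\ge1$ at time $t_0-T$. Since $\mathcal I$ is bounded, comparison in (\ref{eq:riccati}) gives $|\mathcal I|+J\le C\tilde m$. This proves (1).

Divide (\ref{eq:riccati}) by $\tilde m$ and integrate by parts in time. This gives $\int(J^2+\cR)/\tilde m\,dt\le C(\ell+\int\tilde m\,dt)$. Now take $\ell=\ell_0$. By (\ref{eq:Z}) and the Cauchy--Schwarz inequality,
\[
|\log Z(t_0)-\log Z(t_0-T)|\le C\big(\log(2+T)+\nu T^2\big).
\]
The Lipschitz and tail bounds above show that $-\ell\log Z=\min_x(\varphi-\zeta)+O(\log s)$. At time $t_0$, this minimum is $\varphi(t_0,x_0)+O(1)$. At time $t_0-T$, it is attained where $\zeta$ is quadratic, and replacing $s=T+\ell_0^7$ by $T$ changes it by $O(1)$. Finally, the normalizations of $\varphi$ for $x_0$ and $x_*$ differ by a function of $t$ with derivative at most $\nu|x_0-x_*|$.
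\end{proof}

\subsection{A pointwise bound}

We fix $M$ small enough for the lemmas above and for Step 1 of Theorem~\ref{thm:track}. The next lemma converts a bound on large scale averages into a pointwise bound.

\begin{lemma}
There exists $\delta_1>0$ with the following property. Suppose that $|z|\le M$ on $[\tin,t_0]$ and $|z(\tin)|\le\delta_1$. Let $R_1\ge1/\delta_1$ be a power of two with $\nu R_1\le\delta_1$. Suppose that $|g|\le\nu$ at all times in $[\tin,t_0]$ within $(R_1^2/\nu)^{1/3}$ of $t_0$. If all means of $z(t_0)$ over intervals of length $R_1$ have modulus at most $\delta_1$, then $|z(t_0)|\le M/2$.
\label{lem:max}
\end{lemma}
\begin{proof}
Let $A_R$ be the supremum of the moduli of the means over intervals of length $R$. For $1\le R\le R_1/2$, apply Lemma~\ref{lem:hopf}(2) with $T=\min(R^2,(R^2/\nu)^{1/3})$. The minimum there has second derivative at most $1/T$. Hence, at time $t_0$,
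\[
\varphi(x+R)-2\varphi(x)+\varphi(x-R)\le CR\,\epsilon_R,\qquad \epsilon_R=R^{-1}\log(2R)+(\nu R)^{1/3}.
\]
The mean over $[x,x+R]$ is thus at most $A_{2R}+C\epsilon_R$, and the mean over $[x-R,x]$ is at least $-A_{2R}-C\epsilon_R$. As $x$ is arbitrary, $A_R\le A_{2R}+C\epsilon_R$. If $T>t_0-\tin$, we start the formula at $\tin$ instead. The minimum then has Lipschitz constant at most $\delta_1$, so $A_R\le\delta_1+C\epsilon_R$. Summing over dyadic scales gives
\[
A_R\le C\big(\delta_1^{1/3}+R^{-1}\log(2R)\big)
\]
for all powers of two $R\le R_1$.

Let $\ell$ be large, and let $\delta_1$ be small in terms of $\ell$. By binary expansion, $\varphi(t_0)$ varies by at most $C(\delta_1^{1/3}\ell^4+\log^2\ell)\le C\ell$ on intervals of length $\ell^4$. In Lemma~\ref{lem:hopf}(1), it follows that $Z(t_0)\le C\ell^4\omega(t_0,x_0)$. On the cell containing $x_0$, the function $v$ is a polynomial and $\omega$ is comparable to $\omega(t_0,x_0)$. Taking $T=\ell^7$ and using $\nu\le\delta_1^2$, we obtain
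\[
|z(t_0,x_0)|^2=|v(t_0,x_0)|^2\le C\ell^4J(t_0)\le C\big(\ell^{-2}+\delta_1^2\ell^{11}\big)\le M^2/4 .
\]
If $t_0-\tin<\ell^7$, the conclusion follows directly from Gronwall's inequality for (\ref{eq:layer}), for small $\delta_1$.
\end{proof}

\section{Tracking the discrete shock}
\label{sec:track}

We fix $\delta$ small enough for Theorem~\ref{thm:growth}, and so small that $2\delta\le\delta_1\le M/2$ and the interpolated data satisfy $|z_\alpha|\le\delta_1$. Constants may now depend on $\theta,P,\delta$, and $C_K$ may also depend on $K$. We choose $K$ large, then $s_*$ and a time $t_*$ small, and finally $h$ small.

In each block, we shift time such that the exact shock crosses the midline of the block at $x=t$. The initial time is then $\tin\in[-(1+K)/h,-1/h]$. Fix a smooth odd nonincreasing function $U$ with $|U_x|\le2$ and $U(x)=-\sgn x$ for $|x|\ge1$. In each layer, set
\[
\hat x=x-t-X(t),\qquad \bar z=\delta U(\hat x),\qquad \psi=-\int_{-\infty}^xv,
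\]
where $X=X_\alpha$ is defined by $\int v\,dx=0$. By conservation,
\begin{equation}
2\delta\,\frac{dX}{dt}=\int g\,dx,\qquad X_\alpha(\tin)=Kp_0(y_\alpha(0))+O(1).
\label{eq:mass}
\end{equation}
The $O(1)$ term is the quadrature error for a bounded monotone function.

\begin{lemma}
\begin{enumerate}
\item Let $\omega=\exp(\psi/\ell+|\hat x|/L)$ with constants $\ell,L$. If $1/\ell$, $\ell/L$, and $(L/\ell)\nor g_{L^1}$ are sufficiently small, then
\[
\cE'+\frac1{20\ell}\int\omega v^4+\frac cL\cE\le C\big(\nor v_\omega\nor g_\omega+\nor g_\omega^2+e^{\sup|\psi|/\ell}\big),
\]
and $\cE$ is comparable to $\nor v_\omega^2$ up to an additive term $Ce^{\sup|\psi|/\ell}$.
\item Under the hypotheses of Lemma~\ref{lem:hopf}, there is a constant $\bar c$ such that
\[
|\psi(t_0,x)-\bar c|\le\sup|\psi(t_0-T)|+|X(t_0)-X(t_0-T)|+C\big(\log(2+T)+\nu T(T+|\hat x|)\big).
\]
If $\sup|\psi(t_0-T)|\le\delta^2T/16$, the supremum on the right may be restricted to $|\hat x|\ge\delta T/2$.
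\end{enumerate}
\label{lem:shock}
\end{lemma}
\begin{proof}
For (1), apply Lemma~\ref{lem:master} with $\sigma=0$, $\lambda=3/L$, and $\cB$ the cells which meet $\{|\hat x|\le1\}$. Outside $\cB$ we have $\Gamma_x=-g$, and $\Gamma\to0$ at $\pm\infty$ by (\ref{eq:psi}). Thus $\Gamma_*\le\nor g_{L^1}$. Moreover, $\Lambda_t+(1+\bar z)\Lambda_x=-(\delta+O(\nor g_{L^1}))/L$ outside $\cB$, which dominates the other multiples of $v^2$ in (\ref{eq:master}).

For (2), apply Lemma~\ref{lem:hopf}(2), noting that $\varphi=-\delta|\hat x|-\psi+O(1)$ up to a function of $t$. In coordinates moving with unit speed and centered at $X(t_0-T)$,
\[
-\delta|x'|+\frac{(x-x')^2}{2T}\ge-\delta|x|-\frac{\delta^2T}2+\frac{(|x|-|x'|+\delta T)^2}{2T},
\]
with equality if $xx'\ge0$. The minimum is attained where $|x'|\ge\delta T$, and it is exceeded by at least $\delta^2T/8$ where $|x'|\le\delta T/2$. Both statements follow.
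\end{proof}

\subsection{Shock formation}

We first show that the initial transition layer collapses to a width independent of $h$ while the shock is still in the Cartesian part of the mesh.

\begin{lemma}
There is $c_0\in(0,\frac14)$ such that the following holds, with $t_j=\tin+jc_0/h$. On $[\tin,t_2]$, we have $|z_\alpha|\le3M/4$ and $|X_\alpha-X_\alpha(\tin)|\le1$. On $[t_1,t_2]$, we have
\[
\int e^{|\hat x|/K}v_\alpha^2\le CK,\qquad |\psi_\alpha|\le C\log K .
\]
\label{lem:formation}
\end{lemma}
\begin{proof}
First consider the solution $z^0$ of (\ref{eq:layer}) with the same data and $g=0$. Its shift $X$ is constant. Lemma~\ref{lem:max}, with $\nu=0$ and $R_1$ large, gives $|z^0|\le M/2$ for all times by continuity. We use Lemma~\ref{lem:shock} with $L=K$ and $\ell=\sqrt K$. The constant $\bar c$ is controlled because $\psi$ vanishes at infinity. For $t'\le t$, part (1) gives
\begin{equation}
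\nor{v(t)}_\omega^2\le Ce^{-c(t-t')/K}\nor{v(t')}_\omega^2+CK\exp\Big(\sup_{[t',t]\times\R}|\psi|/\ell\Big).
\label{eq:decay}
\end{equation}
Let $n_0=2s_*/h$. Initially, $v$ is supported in $|\hat x|\le n_0$ and $|\psi|\le n_0$. Part (2) gives $|\psi|\le3n_0$ up to time $t_2$, and then (\ref{eq:decay}) gives $\nor v_\omega^2\le e^{n_0}$.

Suppose that $\nor v_\omega^2\le e^n$ on $[t',t_2]$ for some real $n\ge K$. Since $(e^{\psi/2\ell})_x=-ve^{\psi/2\ell}/(2\ell)$, integration from infinity gives
\[
|e^{\psi/2\ell}-1|\le e^{n/2-|\hat x|/(2K)} .
\]
Hence $|\psi|\le1$ for $|\hat x|\ge2Kn$, and $|\psi|\le3Kn$ everywhere. Part (2) with $T=48Kn/\delta^2$ gives $|\psi|\le C\log n$ after time $t'+T$. By (\ref{eq:decay}),
\[
\nor v_\omega^2\le CKn^{C/\sqrt K}\le e^{n/2}\qquad\text{after time }t'+CKn .
\]
We iterate, starting from $n_0$ and ending with a step in which $n\in[K,2K)$. This gives the stated bounds for $z^0$ after a total time $CKn_0$, which is less than $c_0/h$ if $s_*$ is small.

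It remains to compare $z$ with $z^0$. As long as $|z|\le M$, Gronwall's inequality for the block in the norm $\sup e^x|\cdot|$ gives $|z+\delta|\le C_Ke^{\tin+n_0+C(t-\tin)-x}$. By (\ref{eq:gbound}), $g$ obeys the same bound, and it is supported in $x\ge0$. A second application of Gronwall's inequality gives $|z-z^0|\le e^{\tin/2-|x|}$ up to time $t_2$, if $c_0$ and $s_*$ are small. Here $c_0$ does not depend on $K$. This difference is negligible in each of the stated bounds.
\end{proof}

\subsection{Propagation through the non-affine mesh}

The expected length of the fingers is $L(t)$, and $\varepsilon(t)$ measures the strength of the coupling over this length:
\[
L=K\big(1+t_+\sqrt h\big)^2=K\mu^{\tau(t)},\qquad \varepsilon=\nu(t)L=\gamma K\big(\sqrt h+ht_+\big).
\]
We also set $\eta=\varepsilon^{1/4}+L^{-1/2}$ and $T=L/\eta$. For $t\le t_*/h$ and small $h$,
\[
\eta\le\eta_*:=(2\gamma Kt_*)^{1/4}+K^{-1/2},
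\]
which is as small as we like. Since $\nu T\le\eta^3$, the quantities $L,\nu,\varepsilon,\eta$ vary by at most a factor of two on $[t-T,t]$.

\begin{theorem}
For $t_2\le t\le t_*/h$, the solution exists and every layer satisfies
\begin{equation}
|z|\le M,\qquad |X|\le2C_*L,\qquad \int e^{|\hat x|/L}v^2\le L/\eta,\qquad |\psi|\le\eta L,
\label{eq:boot}
\end{equation}
as well as
\begin{equation}
\frac1T\int_{t-T}^t\nor{v}_{L^1}dt'\le C\eta^{1/4}L .
\label{eq:L1}
\end{equation}
Moreover, $\osc_\alpha X_\alpha(t)\ge L/C_*$ for $t\ge0$.
\label{thm:track}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:formation}, (\ref{eq:boot}) holds strictly on $[t_1,t_2]$. We assume it up to a time $t\ge t_2$ and show that it holds strictly at $t$. The other conclusions are obtained along the way. Unless an argument is given, $\nu$ means $\nu(t)$.

\emph{Step 1: the source.} The mesh is steeper far behind the shock, so we first show that the solution is almost constant there. For $t\ge0$, apply Lemma~\ref{lem:balance} with the constant reference state $\delta$ and $\omega=e^{-x/(2K)}$, and sum over the layers. The term $\int\omega_xq$ is at most $-\nor{z-\delta}_\omega^2/(8K)$. Together with the jump term, it absorbs $K^{-1}V_i\rho_i$ if $M$ is small in terms of $N,f^*$ and $K$ is large. It absorbs $V_ig_i$ by (\ref{eq:gbound}), since $\nu(0)=\gamma\sqrt h$. The weighted energy, which is at most $C_K$ at time zero, thus decays like $e^{-ct/K}$. Therefore,
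\[
|z-\delta|\le C_Ke^{-c_1t/K}\qquad\text{for }x\le c_1t,
\]
where $c_1\in(0,\frac14)$ does not depend on $K$.

If $L\le2K/c_1$, then $\nu(x)\le C\nu$ for all $x$. Otherwise $t\ge h^{-1/2}$, and for small $h$,
\begin{equation}
\nu(x)\le C\nu\quad\text{for }x\ge c_1t,\qquad |g|\le t^{-2}e^{-t/L}\quad\text{for }0\le x\le c_1t .
\label{eq:behind}
\end{equation}
The reference states of all layers agree for $|x-t|>2C_*L+1$. In both cases, (\ref{eq:gbound}) and (\ref{eq:boot}) give
\begin{equation}
|g|\le C\nu,\qquad \int e^{|\hat x|/L}g^2\le C\nu^2L/\eta,\qquad \nor g_{L^1}\le C\varepsilon\eta^{-1/2}.
\label{eq:source}
\end{equation}

\emph{Step 2: the weighted energy.} Apply Lemma~\ref{lem:shock}(1) on $[t-T,t]$, with $L$ and $\ell=\eta L$ frozen at time $t$. Its hypotheses hold because $\varepsilon\le\eta^4$ and $\ell\ge\sqrt K$. Since $L(t)$ is nondecreasing, (\ref{eq:boot}) and (\ref{eq:source}) bound the right hand side by a constant, and $\cE(t-T)\le CT$. Integrating gives
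\[
\int e^{|\hat x|/L}v(t)^2\le C\big(Te^{-c/\eta}+L\big)<L/\eta,\qquad \frac1T\int_{t-T}^t\int e^{|\hat x|/L}v^4\le C\eta L .
\]
H\"older's inequality turns the second estimate into (\ref{eq:L1}).

\emph{Step 3: the primitive.} The third bound in (\ref{eq:boot}) gives $|\psi|\le CL\eta^{-1/2}e^{-|\hat x|/(2L)}$ on $[t-T,t]$. In particular, $|\psi|\le\delta^2T/16$, and $\psi$ is $o(\eta L)$ for $|\hat x|\ge T$ as $\eta\to0$. For $|\hat x|\le T$, Lemma~\ref{lem:shock}(2), (\ref{eq:mass}), and (\ref{eq:source}) give
\[
|\psi(t)-\bar c|\le C\big(L\eta^{-1/2}e^{-\delta/(4\eta)}+\varepsilon\eta^{-3/2}L+\log L+\varepsilon\eta^{-2}L\big)=o(\eta L).
\]
Evaluating at $\hat x=T$ bounds $\bar c$. Hence $|\psi(t)|\le\eta L/2$.

\emph{Step 4: the maximum norm.} Let $R_1\in[L,2L)$ be a power of two. The means of $z(t)$ over intervals of length $R_1$ have modulus at most $\delta+2\eta\le\delta_1$. Both $\nu R_1$ and $\nu(R_1^2/\nu)^{1/3}$ are small, so $|g|\le C\nu$ on the time interval required in Lemma~\ref{lem:max}. That lemma gives $|z(t)|\le M/2$.

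\emph{Step 5: the shock positions.} For $t\le0$, the source is supported in $x\ge0$, so (\ref{eq:gbound}) and (\ref{eq:boot}) give $\nor g_{L^1}\le C_K\sqrt h\,e^{t/(2K)}$. By (\ref{eq:mass}) and Lemma~\ref{lem:formation}, $X=Kp_0+O(1)$ for $t\le0$.

For $t\ge0$, we evaluate $\int g\,dx$ by replacing $z_\alpha$ on $I_i$ with $-\delta\sgn(i-t-X_\alpha)$. By the Lipschitz property of $g$ and (\ref{eq:behind}), the error is at most $C\nu(1+\sum_\alpha\nor{v_\alpha}_{L^1})$. The new source is given by (\ref{eq:gformula}) and is supported in $|x-t|\le CL$. There, the element heights are $H(\tau(t))+O(\varepsilon)$, and $\beta_a=\nu\,(dy_a/d\tau)(\tau(t))+O(\nu\varepsilon)$. Consequently, $X/K$ solves (\ref{eq:front}) as a function of $\tau=\tau(t)$, with a residual satisfying
\[
\mu^{-\tau}\nor{\bm r}\le C\Big(\varepsilon+L^{-1}+L^{-1}\sum_\alpha\nor{v_\alpha}_{L^1}\Big).
\]
Cover $[0,t]$ by consecutive intervals of the form used in (\ref{eq:L1}). Both $\varepsilon$ and $L$ are exponentials in $\tau$, so
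\[
\int_0^{\tau(t)}\mu^{-\tau}\nor{\bm r}d\tau\le C\eta_*^{1/4}+C\int_0^{\tau(t)}\big(\varepsilon^{1/16}+L^{-1/8}\big)d\tau\le C\eta_*^{1/4}.
\]
Also, $\nor{X(0)/K-p_0}\le C/K$. Theorem~\ref{thm:growth} applies if $\eta_*$ is small, and gives $|X_\alpha|\le C_*L$ and $\osc_\alpha X_\alpha\ge L/C_*$.
\end{proof}

\section{Failure of convergence}
\label{sec:main}

We return to the original variables and denote the solution of (\ref{eq:scheme}) by $u_h$.

\begin{theorem}
Let $N\ge2$ and $\theta\in(0,\frac14]$, and let $f^*$ be any of the three interface fluxes in Section~\ref{sec:scheme}. For every sufficiently small $\delta>0$, there is a family of meshes (\ref{eq:mesh}), with vertices within $\theta h$ of the uniform Cartesian grid, for which the following holds. For every sufficiently large $K$, there exist $s_*,t_*,c_*>0$ such that, for all initial data (\ref{eq:data}):
\begin{enumerate}
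\item For small $h$, the solution $u_h$ exists on $[0,1+t_*]$, and its nodal values lie in $[\frac34,\frac54]$.
\item On $\mathcal Q=(0,1+t_*)\times(-1,1)\times(-1,0)$, every $u\in L^1(\mathcal Q)$ satisfies
\[
\liminf_{h\to0}\nor{u_h-u}_{L^1(\mathcal Q)}\ge c_* .
\]
In particular, no subsequence converges strongly.
\item No weak-$*$ limit of a subsequence of $u_h$ is a weak solution of (\ref{eq:burgers}).
\end{enumerate}
\label{thm:main}
\end{theorem}
\begin{proof}
The shock reaches $x=0$ at time $1-Ky\ge1$. Hence Lemma~\ref{lem:formation} and Theorem~\ref{thm:track} cover every block up to time $1+t_*$, which proves (1).

Let $\cO=\{(t,x,y):y<0,\ 1-Ky<t<1+t_*\}$, and let $\cO_1$ be its intersection with $\{|x|<1\}$. On $\cO$, the length $hL$ converges to $K(t-1+Ky)^2$, whose integral with respect to $t$ and $y$ is $m_*=t_*^4/12$. Let $\mathcal Z_h\subset\cO_1$ be the set of points which lie between the first and last shock positions of their block. Let $r_h$ be the sum over the layers of the cell maxima of $|v_\alpha|$, plus the indicator function of the columns within $2h$ of a shock position. Theorem~\ref{thm:track} gives
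\begin{equation}
|\mathcal Z_h|\ge m_*/C_*-o(1),\qquad \int_\cO r_h\le C\eta_*^{1/4}m_*+o(1).
\label{eq:zone}
\end{equation}

Let $z_h=u_h-1$, and let a superscript $\flat$ denote averaging in $y$ over each block. Then $z_h^\flat=P^{-1}\sum_\alpha w_aHz_\alpha$ is a convex combination of the layers, with weights bounded below. Up to $O(r_h)$, each layer equals $\delta$ or $-\delta$, and both values occur on $\mathcal Z_h$. Hence $|z_h-z_h^\flat|^\flat$ and $\delta^2-(z_h^\flat)^2$ are both at least $c\,\bm1_{\mathcal Z_h}-Cr_h$. For small $\eta_*$ and $h$, (\ref{eq:zone}) gives
\begin{equation}
\int_{\mathcal Q}|z_h-z_h^\flat|\ge cm_*,\qquad \int_{\cO_1}\big(\delta^2-(z_h^\flat)^2\big)\ge cm_* .
\label{eq:osc}
\end{equation}
The first integral is at most $2\nor{u_h-u}_{L^1(\mathcal Q)}+\|u-u^\flat\|_{L^1(\mathcal Q)}$, and the last term tends to zero. This proves (2).

For (3), let $F_h=P^{-1}\sum_\alpha w_aHF^*_\alpha$ be the mean numerical flux through the left side of each column of a block. Along a subsequence, let $z_h\rightharpoonup z_\infty$ and $F_h\rightharpoonup F_\infty$ weakly-$*$. Then $z_h^\flat\rightharpoonup z_\infty$ as well. Summing (\ref{eq:scheme}) over each column of a block and passing to the limit gives
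\[
\partial_tz_\infty+\partial_xF_\infty=0 .
\]
Since $F(\pm\delta)=\pm\delta+\delta^2/2$, we have $F_h=z_h^\flat+\delta^2/2+O(r_h+\sqrt h\,\bm1_{\mathcal Z_h})$ on $\cO$. Thus,
\begin{equation}
\int_\cO\big|F_\infty-z_\infty-\delta^2/2\big|\le C\eta_*^{1/4}m_* .
\label{eq:chord}
\end{equation}
Also, $z_\infty+\delta\sgn x$ is integrable on $\cO$ by (\ref{eq:zone}), and hence so is $F_\infty-F(z_\infty)$. If $1+z_\infty$ were a weak solution, this last function would be independent of $x$, and would therefore vanish on $\cO$. Then (\ref{eq:chord}) would give $\int_\cO|\delta^2-z_\infty^2|\le C\eta_*^{1/4}m_*$. However, (\ref{eq:osc}) and weak lower semicontinuity of the $L^2$ norm give $\int_{\cO_1}(\delta^2-z_\infty^2)\ge cm_*$. This is a contradiction for small $\eta_*$.
\end{proof}

\begin{remark}
By (1) and (2), every Young measure generated by $u_h$ is non-Dirac on a set of positive measure, although the data may be smooth and the entropy solution is unique. This is consistent with the Lax--Wendroff theorem, which assumes strong convergence.
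\end{remark}

\begin{remark}
Equation (\ref{eq:burgers}) conserves $p(y)u$ for every function $p$. A DG method with exact integration inherits this on the meshes (\ref{eq:mesh}) for polynomials $p$ of degree at most $N$, since these are continuous test functions. The growth in Theorem~\ref{thm:growth} is a violation of these conservation laws, as (\ref{eq:moment}) shows. The mechanism is therefore absent under exact integration.
\end{remark}

\section{Conclusions}

Conservation, high order accuracy, a discrete GCL, a cell entropy inequality, and a uniform bound do not together imply convergence, even for a convex scalar conservation law with one planar shock. The counterexample uses the unmodified entropy stable DG-SEM of any degree $N\ge2$. A convergence theorem for this scheme with shocks must therefore restrict the meshes beyond shape regularity and quasi-uniformity, or change the scheme, for example by adding dissipation inside the elements as in \cite{jjs,hiltebrand,weishu}.

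The result has several limitations. It concerns the semi-discrete scheme, the shock is weak and strongly inclined, and the mesh is matched to the shock strength. We have not estimated the resolution at which the instability becomes visible. The proof also uses that the interface penalty vanishes on faces parallel to the flux. It does not cover penalties which are independent of the normal, the degree $N=1$, or the Euler equations.

Finally, Chan and Wilcox \cite{chanwilcox} ask how the cost of over-integration should be weighed against its accuracy. The instability found here is caused by collocated quadrature, which suggests that convergence itself may enter this comparison. We do not settle whether over-integrated formulations converge through shocks on general meshes.

\end{document}
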